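\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}{Open Problem}

\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\ivc}{ivc}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\ifvs}{ifvs}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\ioct}{ioct}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip\noindent}

\title{The Price of Independence for Vertex Cover, Feedback Vertex Set and Odd Cycle Transversal: Complete Classifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\vc(G)$, $\fvs(G)$ and $\oct(G)$ for the least size of a vertex cover, feedback vertex set and odd cycle transversal of a graph~$G$, and $\ivc(G)$, $\ifvs(G)$ and $\ioct(G)$ for the least size of such a set that is also independent, when one exists.
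Dabrowski, Johnson, Paesani, Paulusma and Zamaraev (EuJC 2024) asked for which graphs~$H$ each independent parameter is bounded by a function of, or equal to, its unrestricted counterpart on $H$-free graphs.
They left seven cases open.
We settle all seven.
In particular, $\ioct$ is bounded by a function of $\oct$ on $H$-free $3$-colourable graphs exactly when~$H$ is an induced subgraph of some $K_{1,4}+sP_1$ or of~$K_{1,4}$ with one edge subdivided, and the two are always equal exactly when~$H$ is an induced subgraph of~$P_4$ or $2P_1+P_3$.
For all three transversals we also prove that there is a linear bound whenever there is any bound, and we determine the graphs~$H$ for which independence costs only an additive constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems on graphs ask for a small \emph{transversal}: a set of vertices that meets every subgraph of a prescribed kind.
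We consider three such problems.
A set~$S$ of vertices of a graph~$G$ is a \emph{vertex cover} if $G-S$ is edgeless, a \emph{feedback vertex set} if $G-S$ is a forest, and an \emph{odd cycle transversal} if $G-S$ is bipartite.
If we insist that~$S$ be \emph{independent}, so that no two of its vertices are adjacent, then we may need more vertices.
This increase is known as the \emph{price of independence}.
Our question is the following.

\begin{quote}
\emph{Given a graph~$H$, how large can the price of independence be on graphs that do not contain~$H$ as an induced subgraph?}
\end{quote}

Dabrowski, Johnson, Paesani, Paulusma and Zamaraev~\cite{DJPPZ24} raised this question for the three transversals above.
For almost every~$H$, they decided whether the price is bounded and whether it is zero.
Seven cases remained, which they posed as three open problems.
Their study was modelled on work on the \emph{price of connectivity}, which goes back to Cardinal and Levy~\cite{CL10}.
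In that setting, Belmonte et al.~\cite{BHKP17} and Hartinger et al.~\cite{HJMP16} used a finer scale, which also distinguishes additive from multiplicative bounds.

For odd cycle transversals, the same comparison has been studied under the name \emph{chromatic vertex stability}, with restrictions on the maximum degree.
A theorem of Akbari et al.~\cite{ABKM22} implies that every $3$-colourable graph of maximum degree at most~$3$ has a minimum odd cycle transversal that is independent.
This fails for maximum degree~$4$~\cite{KPS22}; see also~\cite{CHK22}.

We resolve all the open cases of~\cite{DJPPZ24} and then classify every graph~$H$ on the finer scale, for each of the three transversals.
To state the results, we need some definitions.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$.
We write $H\subseteq_i G$ if~$H$ is isomorphic to an induced subgraph of~$G$.
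The $n$-vertex path is~$P_n$, the \emph{star} with~$r$ leaves is~$K_{1,r}$, and~$K_{1,r}^+$ is this star with one edge subdivided once.
We use $G+H$ for disjoint union and~$sG$ for~$s$ disjoint copies of~$G$.

Let $(\tau,\iota)$ be one of the pairs $(\vc,\ivc)$, $(\fvs,\ifvs)$ and $(\oct,\ioct)$, where~$\tau(G)$ is the least size of a transversal of the relevant kind and~$\iota(G)$ is the least size of an independent one.
A class of graphs on which~$\iota$ is defined is
\begin{itemize}
\item \emph{$\iota$-identical} if all its members satisfy $\iota(G)=\tau(G)$;
\item \emph{$\iota$-additive} if, for some constant~$c$, they all satisfy $\iota(G)\leq\tau(G)+c$;
\item \emph{$\iota$-multiplicative} if, for some constant~$c$, they all satisfy $\iota(G)\leq c\,\tau(G)$;
\item \emph{$\iota$-bounded} if, for some function~$f$, they all satisfy $\iota(G)\leq f(\tau(G))$.
\end{itemize}
Since $\iota(G)=\tau(G)$ whenever $\tau(G)\leq1$, each property implies the next.

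\subparagraph*{The Price of Independence for Vertex Cover}
The parameter~$\ivc$ is defined precisely on bipartite graphs.
The bounded and identical cases were both determined in~\cite{DJPPZ24}, but the bound obtained there for $H=K_{1,r}^+$ is quadratic, namely $\ivc(G)\leq(r-1)\vc(G)^2$.
In Section~\ref{sec:vc} we replace it by the tight bound $\ivc(G)\leq\frac{r-1}{2}\vc(G)$ for $r\geq3$.
Together with the results of~\cite{DJPPZ24}, this gives our first theorem.

\begin{theorem}\label{thm:vc}
For every graph~$H$, the class of $H$-free bipartite graphs is
\begin{enumerate}[(i)]
\item $\ivc$-multiplicative if $H\subseteq_i K_{1,r}^+$ or $H\subseteq_i K_{1,r}+rP_1$ for some $r\geq1$, and not $\ivc$-bounded otherwise;
\item $\ivc$-additive if and only if $H\subseteq_i K_{1,3}^+$ or $H\subseteq_i K_{1,3}+sP_1$ for some $s\geq0$;
\item $\ivc$-identical if and only if $H\subseteq_i K_{1,3}^+$ or $H\subseteq_i 2P_1+P_3$.
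\end{enumerate}
\end{theorem}

\subparagraph*{The Price of Independence for Feedback Vertex Set}
The graphs on which~$\ifvs$ is defined are called \emph{near-bipartite}.
The case left open in~\cite{DJPPZ24} is whether the class of $K_{1,3}$-free near-bipartite graphs is $\ifvs$-identical.
In Section~\ref{sec:fvs} we show that it is not, by means of a line graph on~$18$ vertices.
This completes the following classification.

\begin{theorem}\label{thm:fvs}
For every graph~$H$, the class of $H$-free near-bipartite graphs is
\begin{enumerate}[(i)]
\item $\ifvs$-multiplicative if~$H$ is edgeless, a star or $P_1+P_2$, and not $\ifvs$-bounded otherwise;
\item $\ifvs$-additive if and only if~$H$ is edgeless or a subgraph of~$P_3$;
\item $\ifvs$-identical if and only if~$H$ is a subgraph of~$P_3$.
\end{enumerate}
The subgraphs in (ii) and (iii) need not be induced.
\end{theorem}

\subparagraph*{The Price of Independence for Odd Cycle Transversal}
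The independent odd cycle transversals of a graph are the (possibly empty) colour classes of its $3$-colourings, so~$\ioct$ is defined precisely on $3$-colourable graphs.
Six of the open cases concern this parameter.
It was not known whether the class is $\ioct$-bounded for $H\in\{K_{1,4},K_{1,3}^+,K_{1,4}^+\}$, or whether it is $\ioct$-identical for $H\in\{K_{1,3},K_{1,3}^+,2P_1+P_3\}$.
Our main result, proved in Section~\ref{sec:oct}, decides all six.

\begin{theorem}\label{thm:oct}
For every graph~$H$, the class of $H$-free $3$-colourable graphs is
\begin{enumerate}[(i)]
\item $\ioct$-multiplicative if $H\subseteq_i K_{1,4}^+$ or $H\subseteq_i K_{1,4}+sP_1$ for some $s\geq0$, and not $\ioct$-bounded otherwise;
\item $\ioct$-additive if and only if $H\subseteq_i P_4$ or $H\subseteq_i sP_1+P_3$ for some $s\geq0$;
\item $\ioct$-identical if and only if $H\subseteq_i P_4$ or $H\subseteq_i 2P_1+P_3$.
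\end{enumerate}
\end{theorem}

The main tool for (i) is a procedure that pushes an odd cycle transversal through the graph, guided by a fixed $3$-colouring, until it becomes independent.
The transversal may travel arbitrarily far, but in the graphs to which we apply the procedure it can grow only near its starting position.
In all three theorems, the statements that a class is not bounded are due to Dabrowski et al.
We state the results of theirs that we need in the sections where they are first used.

\subparagraph*{Further Notation}
All graphs are finite and simple.
The set of neighbours of a vertex~$v$ is~$N(v)$.
For $S\subseteq V(G)$, the set~$N(S)$ consists of the vertices outside~$S$ with a neighbour in~$S$, we put $N[S]=N(S)\cup S$, and~$G[S]$ is the subgraph induced by~$S$.
A vertex or set is \emph{complete} to another set if all edges between the two are present, and \emph{anti-complete} to it if none is.
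Distinct vertices $u,v$ are \emph{twins} if $N(u)=N(v)$.
We write a $3$-colouring as a partition $(V_1,V_2,V_3)$ into independent sets, where the vertices of~$V_i$ have colour~$i$.
The \emph{double star}~$D_{p,p}$ is formed from an edge by attaching~$p$ leaves to each end.

We use three simple facts without further comment.
First, each of our six parameters is the sum of its values on the components of a graph.
Second, a $K_{1,r}$-free $3$-colourable graph has maximum degree at most $2r-2$.
Third, an induced subgraph of~$K_{1,r}^+$ or $K_{1,r}+sP_1$ is either some~$K_{1,t}^+$ or the disjoint union of at most one star and some isolated vertices.

\section{Vertex Cover}\label{sec:vc}

This section contains the proof of Theorem~\ref{thm:vc}.
We first collect what is already known.

\begin{lemma}[\cite{DJPPZ24}]\label{lem:vc-known}
The class of $H$-free bipartite graphs is $\ivc$-bounded exactly when $H\subseteq_i K_{1,r}^+$ or $H\subseteq_i K_{1,r}+rP_1$ for some $r\geq1$, and $\ivc$-identical exactly when $H\subseteq_i K_{1,3}^+$ or $H\subseteq_i 2P_1+P_3$.
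Moreover, a bipartite graph~$G$ satisfies
\begin{enumerate}[(a)]
\item $\ivc(G)\leq r\vc(G)+rs$ if it is $(K_{1,r}+sP_1)$-free, where $r,s\geq1$;
\item $\ivc(G)\leq\vc(G)+3s+2$ if it is $(K_{1,3}+sP_1)$-free, where $s\geq2$;
\item $\ivc(G)\leq\vc(G)+s-2$ if it is $(sP_1+P_3)$-free, where $s\geq3$.
\end{enumerate}
\end{lemma}

The next lemma will also be needed for odd cycle transversals.

\begin{lemma}\label{lem:vc-linear}
Let $r\geq3$.
Every $K_{1,r}^+$-free bipartite graph~$G$ satisfies $\ivc(G)\leq\frac{r-1}{2}\vc(G)$.
Equality holds for the $K_{1,r}$-free graphs $tD_{r-2,r-2}$, $t\geq1$.
\end{lemma}

\begin{proof}
We may take~$G$ to be connected, with bipartition $(X,Y)$.
Let~$S$ be a minimum vertex cover.
If~$S$ is independent there is nothing to prove, so suppose that it meets both~$X$ and~$Y$.

Let $T\subseteq X\cap S$ be maximal subject to $|N(T)\setminus S|\leq(r-2)|T|$; the empty set satisfies this inequality.
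Suppose that $T\neq X\cap S$.
Then $U=T\cup(X\setminus S)$ is a proper subset of~$X$.
It is non-empty, since by minimality of~$S$ each vertex of $Y\cap S$ has a neighbour in $X\setminus S$.
As~$G$ is connected, some $x\in X\setminus U$ and $x'\in U$ have a common neighbour~$y$.
Any $r-1$ vertices of $N(x)\setminus N(x')$ would form an induced~$K_{1,r}^+$ with $x,y,x'$, so $|N(x)\setminus N(x')|\leq r-2$.
Also $N(x')\subseteq N(T)\cup S$, because either $x'\in T$ or $x'\notin S$.
Hence~$x$ can be added to~$T$, a contradiction.

Thus $T=X\cap S$, and so $|Y\setminus S|=|N(T)\setminus S|\leq(r-2)|X\cap S|$.
By symmetry, $|X\setminus S|\leq(r-2)|Y\cap S|$.
Therefore $|X|+|Y|\leq(r-1)|S|$, and the smaller of~$X$ and~$Y$ is an independent vertex cover of size at most $\frac{r-1}{2}|S|$.
Finally, $D_{r-2,r-2}$ has maximum degree $r-1$, and $\vc(D_{r-2,r-2})=2$ while $\ivc(D_{r-2,r-2})=r-1$.
\end{proof}

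\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Lemmas~\ref{lem:vc-known} and~\ref{lem:vc-linear} give~(i).
Lemma~\ref{lem:vc-known} gives~(iii) and the sufficiency in~(ii).
If the class is $\ivc$-additive, then the $K_{1,4}$-free graphs~$tD_{2,2}$ show that~$H$ is $K_{1,4}$-free.
With~(i), this yields the necessity in~(ii).
\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

Here we prove Theorem~\ref{thm:fvs}.
We begin with an example that serves for both feedback vertex sets and odd cycle transversals.
It uses a standard parity property of the Petersen graph with two adjacent vertices removed, familiar from Isaacs' dot product of snarks~\cite{Is75}.

\begin{lemma}\label{lem:example}
There is a $K_{1,3}$-free near-bipartite graph~$G^*$ on~$18$ vertices with $\fvs(G^*)=\oct(G^*)=5$ and $\ifvs(G^*)=\ioct(G^*)=6$.
\end{lemma}

\begin{proof}
Let~$F$ consist of a cycle $x_0x_1\cdots x_7x_0$, the chords $x_1x_5$ and $x_3x_7$, and two paths $x_0p_1p_2p_3x_4$ and $x_2q_1q_2q_3x_6$ with new internal vertices (see Figure~\ref{fig:F}).
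Then~$F$ has~$14$ vertices and~$18$ edges.
Let~$G^*$ be its line graph.
Like every line graph, $G^*$ is $K_{1,3}$-free.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,v/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node[v,label=above:$x_0$] (x0) at (0,3) {};
\node[v,label=left:$x_1$] (x1) at (0,2) {};
\node[v,label=left:$x_5$] (x5) at (0,1) {};
\node[v,label=below:$x_4$] (x4) at (0,0) {};
\node[v,label=above:$x_2$] (x2) at (3,3) {};
\node[v,label=right:$x_3$] (x3) at (3,2) {};
\node[v,label=right:$x_7$] (x7) at (3,1) {};
\node[v,label=below:$x_6$] (x6) at (3,0) {};
\node[v,label=left:$p_1$] (p1) at (-2,3) {};
\node[v,label=left:$p_2$] (p2) at (-2,1.5) {};
\node[v,label=left:$p_3$] (p3) at (-2,0) {};
\node[v,label=right:$q_1$] (q1) at (5,3) {};
\node[v,label=right:$q_2$] (q2) at (5,1.5) {};
\node[v,label=right:$q_3$] (q3) at (5,0) {};
\draw (p1)--(x0)--(x1)--(x5)--(x4)--(p3)--(p2);
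\draw (q1)--(x2)--(x3)--(x7)--(x6)--(q3)--(q2);
\draw[dashed] (x1)--(x2) (x3)--(x4) (x5)--(x6) (x7)--(x0) (p1)--(p2) (q1)--(q2);
\end{tikzpicture}
\caption{The graph~$F$, with the matching~$M$ dashed.}\label{fig:F}
\end{figure}

The graph~$F$ has the Hamiltonian path
\[p_1\,p_2\,p_3\,x_4\,x_5\,x_1\,x_0\,x_7\,x_3\,x_2\,q_1\,q_2\,q_3\,x_6.\]
The five edges not on this path form a feedback vertex set of~$G^*$, so $\oct(G^*)\leq\fvs(G^*)\leq5$.
Deleting the matching $M=\{x_1x_2,x_3x_4,x_5x_6,x_7x_0,p_1p_2,q_1q_2\}$ from~$F$ leaves two disjoint paths.
Hence~$G^*$ is near-bipartite and $\ioct(G^*)\leq\ifvs(G^*)\leq6$.

Consider any proper $3$-edge-colouring of~$F$, and identify the colours with the non-zero elements of~$\mathbb{Z}_2^2$.
The colours at each~$x_i$ sum to zero.
Let $\alpha,\beta,\gamma,\delta$ be the colours of $x_0p_1$, $x_4p_3$, $x_2q_1$, $x_6q_3$, respectively.
Summing over $x_0,\ldots,x_7$ gives $\alpha+\beta=\gamma+\delta$.
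Contracting $p_1p_2p_3$ to a vertex~$p$ and $q_1q_2q_3$ to a vertex~$q$, and adding the edge~$pq$, produces the Petersen graph.
If $\alpha+\beta\neq0$, then giving~$pq$ the colour $\alpha+\beta$ would properly $3$-edge-colour that graph, which is impossible.
So $\alpha=\beta$ and $\gamma=\delta$.

It follows that $p_1p_2$ and $p_2p_3$ have the two colours other than~$\alpha$.
Thus each colour is missing at exactly one of $p_1,p_2,p_3$, and likewise at exactly one of $q_1,q_2,q_3$.
Each colour class therefore covers~$12$ vertices of~$F$ and has six edges.
Hence $\ioct(G^*)=\ifvs(G^*)=6$.

Finally, an odd cycle transversal of~$G^*$ contains an edge of~$F$ at each of $x_0,\ldots,x_7$.
If it had at most four edges, it would be a matching, contradicting $\ioct(G^*)=6$.
\end{proof}

For $K_{1,r}$-free near-bipartite graphs, the ratio of $\ifvs$ to $\fvs$ was bounded by $2r^2-5r+3$ in~\cite{DJPPZ24}.
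A standard cycle rank argument gives a bound that is linear in~$r$.

\begin{lemma}\label{lem:fvs-star}
For $r\geq2$, every $K_{1,r}$-free near-bipartite graph~$G$ satisfies $\ifvs(G)\leq(2r-3)\fvs(G)$.
\end{lemma}

\begin{proof}
Let $\mu(G)=|E(G)|-|V(G)|+c(G)$, where~$c(G)$ is the number of components.
This number is non-negative, and is zero for forests.
Deleting a vertex~$v$ whose neighbours lie in exactly~$t$ components of $G-v$ decreases~$\mu$ by $|N(v)|-t$.
The decrease is at most $2r-3$, as~$G$ is $3$-colourable and so has maximum degree at most $2r-2$.
Hence $\mu(G)\leq(2r-3)\fvs(G)$.

Let~$I$ be an inclusion-minimal independent feedback vertex set.
Each vertex of~$I$ lies on a cycle that contains no other vertex of~$I$.
If we delete the vertices of~$I$ one at a time, each deletion therefore decreases~$\mu$ by at least~$1$.
So $|I|\leq\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
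We use three results of~\cite{DJPPZ24}.
The class is $\ifvs$-bounded exactly when~$H$ is edgeless, a star or $P_1+P_2$.
Statement~(iii) holds for every $H\neq K_{1,3}$.
For $s\geq4$, every $sP_1$-free near-bipartite graph~$G$ satisfies $\ifvs(G)\leq\fvs(G)+s-3$.

These results and Lemma~\ref{lem:fvs-star} give~(i) and the sufficiency in~(ii).
The only other graphs~$H$ for which the class is $\ifvs$-bounded are the stars~$K_{1,r}$ with $r\geq3$.
For these, the graphs~$tG^*$ are $H$-free and satisfy $\ifvs(tG^*)-\fvs(tG^*)=t$ by Lemma~\ref{lem:example}.
This proves the necessity in~(ii) and the remaining case of~(iii).
\end{proof}

\section{Odd Cycle Transversal}\label{sec:oct}

We obtain Theorem~\ref{thm:oct} from a list of explicit bounds, given at the end of this section.
The following results are our starting point.

\begin{lemma}[\cite{DJPPZ24}]\label{lem:oct-known}
\leavevmode
\begin{enumerate}[(a)]
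\item If the class of $H$-free $3$-colourable graphs is $\ioct$-bounded, then $H\subseteq_i K_{1,4}^+$ or $H\subseteq_i K_{1,4}+sP_1$ for some $s\geq0$.
\item For $H\notin\{K_{1,3},K_{1,3}^+,2P_1+P_3\}$, this class is $\ioct$-identical exactly when~$H$ is a subgraph of~$P_4$, induced or not, other than~$2P_2$.
\item Let $r,s\geq1$.
If $\ioct(G)\leq f(\oct(G))$ for all $K_{1,r}$-free $3$-colourable graphs~$G$, then all $(K_{1,r}+sP_1)$-free $3$-colourable graphs~$G$ satisfy
\[\ioct(G)\leq\max\{r\oct(G)+r^2+3rs-2r,\ f(\oct(G))\}.\]
\item Let $s\geq1$, and let~$G$ be an $(sP_1+P_3)$-free bipartite graph with a vertex of degree at least~$2$ and with at least $2s+1$ vertices in each of its two partition classes.
Then in each class, all but at most $s-1$ vertices have at most $s-1$ non-neighbours in the other class.
\end{enumerate}
\end{lemma}

We now describe our procedure.
Let~$G$ be a graph with a $3$-colouring $(V_1,V_2,V_3)$ and an odd cycle transversal~$S$.
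A \emph{sweep from~$S$} maintains two disjoint sets, starting with $X=\emptyset$ and $I=S$.
While~$I$ is not independent, choose adjacent vertices $u,v\in I$ with $u\notin V_3$, and \emph{process}~$u$ as follows:
\begin{quote}
add to~$I$ all neighbours of~$u$ that are not in $X\cup I$, and move~$u$ from~$I$ to~$X$.
\end{quote}
Such a choice is possible because~$V_3$ is independent.
We call~$v$ the \emph{mate} of~$u$.
The added vertices are the \emph{children} of~$u$, and~$u$ is their \emph{parent}.

\begin{lemma}\label{lem:sweep}
Every sweep terminates, and its final sets~$X$ and~$I$ have the following properties.
\begin{enumerate}[(a)]
\item The set~$I$ is an independent odd cycle transversal of~$G$.
\item The parent relation defines a forest on $X\cup I$ whose set of roots is~$S$, and the vertices of~$I$ have no children.
\item If~$y$ is processed before~$u$, then~$y$ is anti-complete to the set of children of~$u$.
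\item The mate of a vertex $u\in X$ is not a child of~$u$.
If $u\notin S$, then its parent and its mate are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The set~$X$ grows at every step, so the sweep terminates, and~$I$ is then independent.
Throughout the sweep we have $X\subseteq V_1\cup V_2$, $N(X)\subseteq I$ and $S\subseteq X\cup I$.
Hence $G-I$ is the disjoint union of the bipartite graph~$G[X]$ and an induced subgraph of the bipartite graph $G-S$.
This proves~(a).
Once~$y$ has been processed, all its neighbours lie in $X\cup I$, which gives~(c).
Just before~$u$ is processed, its mate lies in~$I$ and its parent, if it has one, lies in~$X$, which gives~(d).
Statement~(b) is immediate.
\end{proof}

\begin{lemma}\label{lem:oct-star}
Let~$G$ be a $3$-colourable graph.
If~$G$ is $K_{1,4}$-free, then $\ioct(G)\leq10\oct(G)$.
If~$G$ is $K_{1,3}$-free, then $\ioct(G)\leq\frac73\oct(G)$.
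\end{lemma}

\begin{proof}
Let~$G$ be $K_{1,r}$-free, where $r\in\{3,4\}$, and let~$S$ be an odd cycle transversal of size $k=\oct(G)$.
Choose a $3$-colouring with $|S\cap V_3|\geq k/3$ and sweep from~$S$.
Processing a vertex with~$d$ children changes~$|I|$ by $d-1$.

At most $2k/3$ vertices of~$S$ are processed.
Each has at most $2r-3$ children, by Lemma~\ref{lem:sweep}(d).
Now let $u\notin S$ be a processed vertex.
Its children are pairwise non-adjacent, since $G-S$ is bipartite, and they are not adjacent to its parent, by Lemma~\ref{lem:sweep}(c).
So~$u$ has at most $r-2$ children.
For $r=3$ we obtain $|I|\leq k+2\cdot\frac{2k}{3}=\frac{7k}{3}$.

Let $r=4$.
A vertex outside~$N[S]$ has an independent neighbourhood, and so has degree at most~$3$.
By Lemma~\ref{lem:sweep}(d), it has at most one child.
Since $|N(S)|\leq6k$, we obtain $|I|\leq k+4\cdot\frac{2k}{3}+6k\leq10k$.
\end{proof}

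We turn to $K_{1,4}^+$-free graphs, for which we treat small and large maximum degree separately.
Both parts use the following observation.

\begin{lemma}\label{lem:fork}
Let~$G$ be a $K_{1,4}^+$-free graph.
\begin{enumerate}[(a)]
\item If $xyz$ is an induced path, then~$x$ does not have three pairwise non-adjacent neighbours outside $N(y)\cup N(z)$.
\item If $T\subseteq N(x)$ is independent and a vertex $z\notin N(x)$ has a neighbour in~$T$, then~$z$ has at most two non-neighbours in~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three neighbours as in~(a) would induce a~$K_{1,4}^+$ with $x,y,z$.
Statement~(b) is trivial if $z=x$, and otherwise follows from~(a) by taking $y\in T\cap N(z)$.
\end{proof}

\begin{lemma}\label{lem:small-degree}
If~$G$ is a connected $K_{1,4}^+$-free $3$-colourable graph of maximum degree at most~$\Delta$, then $\ioct(G)\leq64\Delta^2(\Delta+1)\oct(G)$.
\end{lemma}

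\begin{proof}
We may assume that~$G$ has an edge.
Group together vertices with the same neighbourhood.
Each group has a common neighbour, and so has at most~$\Delta$ vertices.
Let~$G'$ be the subgraph induced by one representative of each group.
Every neighbourhood in~$G$ is a union of groups, so~$G'$ has no twins.
Any $3$-colouring of~$G'$ extends to~$G$ by giving each vertex the colour of its representative.
Hence $\ioct(G)\leq\Delta\ioct(G')$, while $\oct(G')\leq\oct(G)$.

From now on we work in~$G'$.
Sweep from a minimum odd cycle transversal~$S$.
It suffices to show that the final set~$I$ satisfies $|I|\leq64\Delta(\Delta+1)|S|$.
Note that~$N(u)$ is independent and disjoint from~$S$ for every $u\notin N[S]$.

\claim{Claim 1}{A vertex $u\notin N[S]$ has at most two children.
If it has two, then it has at least two other neighbours, and they are all children of the grandparent of~$u$.}
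Suppose that~$u$ has at least two children, and let~$O$ be the set of its other neighbours.
This set contains the parent and the mate of~$u$, so $|O|\geq2$.
Each $o\in O$ lies outside~$S$ and belonged to $X\cup I$ before~$u$ was processed.
Thus~$o$ has a parent~$y_o$, which was processed before~$u$.
As~$N(u)$ is independent, $y_o\notin N(u)$.
By Lemma~\ref{lem:fork}(b), $y_o$ has at most two non-neighbours in~$N(u)$.
By Lemma~\ref{lem:sweep}(c), all children of~$u$ are such non-neighbours.
So~$u$ has exactly two children and~$y_o$ is complete to~$O$.
If~$y_o$ were processed before~$y_{o'}$ for some $o,o'\in O$, then the edge~$y_oo'$ would contradict Lemma~\ref{lem:sweep}(c).
Hence all vertices of~$O$ have the same parent, and the claim follows.

\claim{Claim 2}{Suppose that~$u_1$ has two children and that~$u_{i+1}$ is the grandparent of~$u_i$ for $i=1,2,3$.
Then one of $u_1,\ldots,u_4$ lies in~$N[S]$.}
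Suppose not, and let~$B_i$ be the set of children of~$u_i$.
These four sets are pairwise disjoint.
Applying Claim~1 to $u_1,\ldots,u_4$ in turn, we find that each~$B_i$ has exactly two vertices and that
\[N(u_i)=B_i\cup B_{i+1}\qquad\text{for }i=1,2,3.\]
In particular, $B_1\cup\cdots\cup B_4$ lies in one class of a bipartition of $G'-S$, so it is independent.
For $i\leq3$, a vertex with a neighbour in the independent set~$N(u_i)$ lies outside that set.
By Lemma~\ref{lem:fork}(b), we conclude that
\begin{equation}\label{eq:one}
\text{no vertex has exactly one neighbour in }B_i\cup B_{i+1}\qquad(i=1,2,3).
\end{equation}
The two vertices of~$B_3$ are not twins, so some vertex~$w$ has exactly one neighbour in~$B_3$.
By~\eqref{eq:one}, $w$ has a neighbour $z\in B_4$ and a neighbour in~$B_2$.
By~\eqref{eq:one} again, it has at least two neighbours in $B_1\cup B_2$, and hence at least three in $B_1\cup B_2\cup B_3$.
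Both~$z$ and~$u_4$ are anti-complete to $B_1\cup B_2\cup B_3$, the latter by Lemma~\ref{lem:sweep}(c).
In particular $w\neq u_4$, and as~$N(u_4)$ is independent, $wzu_4$ is an induced path.
This contradicts Lemma~\ref{lem:fork}(a) and proves the claim.

\medskip
For $t\in N[S]\cap(X\cup I)$, let~$T_t$ be the subtree of the forest that consists of~$t$ and all descendants that can be reached from~$t$ without meeting another vertex of~$N[S]$.
Every vertex of~$I$ is a childless vertex of one of these trees, and there are at most $(\Delta+1)|S|$ trees.
The root of~$T_t$ has at most~$\Delta$ children.
By Claim~1, vertices at depths $1,\ldots,6$ in~$T_t$ have at most two children.
By Claims~1 and~2, vertices at depth at least~$7$ have at most one.
Thus~$T_t$ has at most $2^6\Delta$ childless vertices, and $|I|\leq64\Delta(\Delta+1)|S|$.
\end{proof}

A single vertex of large degree forces a very different structure: some independent set is almost complete to the rest of the graph.

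\begin{lemma}\label{lem:near-join}
Let~$G$ be a connected $K_{1,4}^+$-free $3$-colourable graph with a vertex of degree at least~$17$.
Then~$G$ has a non-empty independent set~$A$ such that every vertex of~$A$ has at most~$68$ non-neighbours in $V(G)\setminus A$.
\end{lemma}

\begin{proof}
Fix a $3$-colouring.
After renaming the colours if necessary, we define sets $L\subseteq V_3$, $U_1\subseteq V_1$ and $U_2\subseteq V_2$ in one of two ways.

\smallskip\noindent
\textbf{Case 1.} \emph{Some five vertices have two common neighbours of different colours.}
Let~$L$ consist of these five vertices, and let $v_1\in V_1$ and $v_2\in V_2$ be complete to~$L$.
Put $U_i=N(L)\cap V_i$ for $i=1,2$.

\smallskip\noindent
\textbf{Case 2.} \emph{There are no such five vertices.}
Let $v_1\in V_1$ have degree at least~$17$, and let $L\subseteq V_3$ consist of nine of its neighbours.
Put $U_1=N(L)\cap V_1$ and $U_2=\emptyset$.
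In this case every vertex of~$V_2$ has at most four neighbours in~$L$.

\smallskip
In both cases let $U=U_1\cup U_2$ and $W=V(G)\setminus U$, so that $L\subseteq W$.
By Lemma~\ref{lem:fork}(b) with $x=v_i$, every vertex of~$U_i$ has at most two non-neighbours in~$L$.
In particular, any two vertices of~$U$ have a common neighbour in~$L$.

\claim{Claim 1}{Adjacent vertices of~$W$ have the same neighbours in~$U$.}
Otherwise there is an induced path $xyz$ with $x\in U$ and $y,z\in W$.
In Case~1, neither~$y$ nor~$z$ has a neighbour in~$L$, while~$x$ has at least three.
In Case~2, a vertex of~$W$ with a neighbour in~$L$ lies in~$V_2$, and at most one of $y,z$ does so.
Then $|L\cap(N(y)\cup N(z))|\leq4$, while~$x$ has at least seven neighbours in~$L$.
Both cases contradict Lemma~\ref{lem:fork}(a).

\claim{Claim 2}{If $w\in W$ has a neighbour in~$U_i$, then~$w$ has at most six non-neighbours in~$U_i$.}
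Let $a\in U_i$ be adjacent to~$w$, and let $\ell_1,\ell_2,\ell_3\in L$ be three neighbours of~$a$.
The three sets $N(\ell_j)\cap U_i$ cover~$U_i$, and each contains~$a$.
If $w\in N(\ell_j)$, then~$w$ is complete to the $j$th set by Claim~1.
Otherwise~$w$ has at most two non-neighbours in it, by Lemma~\ref{lem:fork}(b).
The claim follows.

\claim{Claim 3}{Every $a\in U_i$ has at most~$24$ non-neighbours in $W\cap N(U_i)$.}
None of these non-neighbours has colour~$i$.
Let~$T$ be the set of those with one given colour; we show that $|T|\leq12$.
Let $a'\in U_i\setminus\{a\}$, and let $\ell\in L$ be a common neighbour of~$a$ and~$a'$.
By Claim~1, $\ell$ is anti-complete to~$T$.
Lemma~\ref{lem:fork}(a), applied to the path $a'\ell a$, shows that~$a'$ has at most two neighbours in~$T$.
Counting the edges between~$T$ and~$U_i$ with the help of Claim~2 gives
\[|T|\cdot\max\{1,|U_i|-6\}\leq2(|U_i|-1).\]
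This implies $|T|\leq12$, as required.

\medskip
As~$G$ is connected, every component of~$G[W]$ has a neighbour in~$U$.
By Claim~1, so does every vertex of~$W$.
In Case~2 we can therefore take $A=U_1$, by Claim~3.

In Case~1, let~$W_0$ be the set of vertices of~$W$ with neighbours in both~$U_1$ and~$U_2$.
For $i=1,2$, let~$W_i$ be the set of vertices of $W\setminus W_0$ with a neighbour in~$U_i$.
These three sets partition~$W$, and they are pairwise anti-complete by Claim~1.
Moreover, $L\subseteq W_0\subseteq V_3$.
If $|W_1|,|W_2|\leq28$, then we take $A=W_0$: by Claim~2, each of its vertices has at most $6+6+28+28=68$ non-neighbours outside~$W_0$.

By symmetry, we may now assume that $|W_1|\geq29$.
Let $a\in U_1$.
By Claim~3, $a$ has at least five neighbours in~$W_1$, three of which have the same colour.
Since~$W_1$ is anti-complete to $Z=U_2\cup W_0\cup W_2$, Lemma~\ref{lem:fork}(a) shows that there is no induced path $ayz$ with $y,z\in Z$.
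A non-neighbour $z\in U_2$ of~$a$ would give such a path through a common neighbour $y\in L$.
So~$a$ is complete to~$U_2$.
A vertex $z\in W_2$ would now give such a path through a neighbour $y\in U_2$.
So $W_2=\emptyset$.
Thus all non-neighbours of~$a$ outside~$U_1$ lie in $W\cap N(U_1)$, and by Claim~3 we can take $A=U_1$.
\end{proof}

\begin{lemma}\label{lem:large-degree}
If~$G$ is a connected $K_{1,4}^+$-free $3$-colourable graph with a vertex of degree at least~$17$, then $\ioct(G)\leq\frac32\oct(G)+204$.
\end{lemma}

\begin{proof}
Let~$A$ be as in Lemma~\ref{lem:near-join}, let~$S$ be an odd cycle transversal of size $k=\oct(G)$, and fix a $3$-colouring.
Name the colours so that either~$A$ meets both~$V_1$ and~$V_2$, or $A\subseteq V_3$.
Note that $|V_i\setminus A|\leq68$ whenever~$A$ meets~$V_i$.
Let $B=G[V_1\cup V_2]$.
Every vertex cover of~$B$ is an odd cycle transversal of~$G$, so Lemma~\ref{lem:vc-linear} gives
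\[\ioct(G)\leq\ivc(B)\leq\tfrac32\vc(B).\]

If~$A$ meets both~$V_1$ and~$V_2$, then $(V_1\cup V_2)\setminus A$ is a vertex cover of~$B$ of size at most~$136$, and so $\ioct(G)\leq204$.
Suppose that $A\subseteq V_3$.
If $A\subseteq S$, then $\ioct(G)\leq|V_3|\leq k+68$.
Otherwise choose $a\in A\setminus S$.
Every edge inside~$N(a)$ forms a triangle with~$a$, and so has an end in~$S$.
At most~$68$ vertices of~$B$ lie outside~$N(a)$.
Hence $\vc(B)\leq k+68$ and $\ioct(G)\leq\frac32k+102$.
\end{proof}

Next we consider $(2P_1+P_3)$-free graphs.
The first of the two lemmas below describes such a graph around a large independent set.

\begin{lemma}\label{lem:cluster}
Let~$G$ be a $(2P_1+P_3)$-free graph, and let~$X$ be a maximal independent set with $|X|\geq4$.
Let $Q\supseteq X$ be the set of vertices with at most one neighbour in~$X$.
\begin{enumerate}[(a)]
\item Every component of~$G[Q]$ is complete and contains exactly one vertex of~$X$.
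\item Every vertex outside~$Q$ is complete to all but at most one component of~$G[Q]$.
\item Every independent set with at least two vertices in~$Q$ is contained in~$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $Q\setminus X$ has exactly one neighbour in~$X$, so the sets $Q_x=\{x\}\cup(N(x)\cap Q)$, for $x\in X$, partition~$Q$.
If distinct vertices $y,z\in Q_x$ are non-adjacent, then the path $yxz$ and two other vertices of~$X$ induce $2P_1+P_3$.
If $y\in Q_x$ and $z\in Q_{x'}$ are adjacent, where $x\neq x'$, then $y,z\notin X$, and the path $xyz$ and two vertices of $X\setminus\{x,x'\}$ induce $2P_1+P_3$.
This proves~(a).

As~$G$ is $(2P_1+P_3)$-free, a vertex with two neighbours in an independent set has at most one non-neighbour in that set.
Suppose that $w\notin Q$ has non-neighbours $y\in Q_x$ and $z\in Q_{x'}$, where $x\neq x'$.
The vertex~$w$ has at least two neighbours in~$X$, and hence at least $|X|-1\geq3$.
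So it has at least two neighbours in the independent set $(X\setminus\{x\})\cup\{y\}$, and~$y$ is its only non-neighbour there.
But then~$w$ has at least two neighbours and two non-neighbours in the independent set $(X\setminus\{x,x'\})\cup\{y,z\}$.
This contradiction proves~(b).
Statement~(c) follows from~(a) and~(b).
\end{proof}

We call~$Q$ the \emph{cluster} of~$X$, and the components of~$G[Q]$ its \emph{cells}.

\begin{lemma}\label{lem:identical}
Every $(2P_1+P_3)$-free $3$-colourable graph~$G$ satisfies $\ioct(G)=\oct(G)$.
\end{lemma}

\begin{proof}
Let $k=\oct(G)$ and suppose that $\ioct(G)>k$.
Then $k\geq2$, and every colour class of every $3$-colouring has at least $k+1$ vertices.
Choose a minimum odd cycle transversal~$S$ and a bipartition $(X,Y)$ of $G-S$ so that~$|X|$ is as large as possible.
Note that~$S$ is not independent.

\claim{Claim}{No cluster contains two colour classes of a $3$-colouring.}
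Suppose that $V_1\cup V_2\subseteq Q$ for a cluster~$Q$, and let $R=V(G)\setminus Q\subseteq V_3$.
Let~$p$ be the number of cells with at least two vertices.
Giving colour~$1$ to all one-vertex cells yields a $3$-colouring in which colour~$2$ is used at most~$p$ times.
Hence $p\geq k+1$.

Suppose that there is a vertex $w\in R\setminus S$.
By Lemma~\ref{lem:cluster}(b), $w$ is complete to at least~$k$ of these~$p$ cells, and~$S$ must meet each of them.
Then the~$k$ vertices of~$S$ lie in distinct cells, so~$S$ is independent, a contradiction.

Hence $R\subseteq S$.
By minimality, $S$ consists of~$R$ and one vertex from each three-vertex cell.
As~$S$ is not independent, there are a vertex $w\in R$ and a three-vertex cell~$C$.
The vertex of colour~$3$ in~$C$ is not adjacent to~$w$.
Thus~$w$ is complete to all other cells, and none of them contains a vertex of colour~$3$.
This gives $|V_3|=|R|+1\leq k$, a contradiction.
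The claim follows.

\medskip
The set~$X$ is a maximal independent set: adding a vertex of~$S$ to it would contradict the minimality of~$S$, and adding a vertex of~$Y$ would contradict the choice of~$X$.
Since $|V(G)|\geq3k+3$, we have $|X|+|Y|\geq2k+3$.
As $|X|\geq|Y|$, it follows that $|X|\geq4$.
Let~$Q$ be the cluster of~$X$.

In any $3$-colouring, two vertices of~$X$ share a colour, say~$1$.
Then $V_1\subseteq Q$ by Lemma~\ref{lem:cluster}(c).
If a cell has no vertex of colour~$1$, then any one of its vertices can be recoloured~$1$.
So we may assume that $|V_1|=|X|$.
It follows that $|Y|+k=|V_2|+|V_3|\geq2k+2$, and so $|Y|\geq4$.
By the claim and Lemma~\ref{lem:cluster}(c), each of~$V_2$ and~$V_3$ has at most one vertex in~$Q$.
Hence $|Q\setminus X|\leq2$, so $Y\not\subseteq Q$, and therefore $|Y\cap Q|\leq1$.
At least three vertices of~$Y$ thus have colour~$2$ or~$3$, and we may assume that two have colour~$2$.
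Extend~$Y$ to a maximal independent set, and let~$Q'$ be its cluster.
Then $V_2\subseteq Q'$ by Lemma~\ref{lem:cluster}(c).

We have found a $3$-colouring with $V_1\subseteq Q$ and $V_2\subseteq Q'$.
Among all such colourings, choose one that maximizes $|V_1\cap X|+|V_2\cap Y|$.
If the cell of~$Q$ containing some $x\in X$ had no vertex of colour~$1$, then we could recolour~$x$ with~$1$.
This would preserve both inclusions and, as $x\notin Y$, increase the sum.
Hence $|V_1|\geq|X|$.
The vertices of~$Y$ lie in distinct cells of~$Q'$, so the same argument gives $|V_2|\geq|Y|$.
Therefore $|V_3|\leq k$, a contradiction.
\end{proof}

Our last lemma replaces the bound $2\oct(G)+6s$ of~\cite{DJPPZ24} by an additive one.
It follows the proof of Lemma~\ref{lem:oct-known}(c) given there, but ends with an application of Lemma~\ref{lem:vc-known}(c).

\begin{lemma}\label{lem:additive}
For $s\geq3$, every $(sP_1+P_3)$-free $3$-colourable graph~$G$ satisfies $\ioct(G)\leq\oct(G)+3s-4$.
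\end{lemma}

\begin{proof}
Let~$S$ be an odd cycle transversal of size $k=\oct(G)$, and suppose that $\ioct(G)\geq k+3s-3$.
Then $k\geq2$, and~$G$ contains an induced three-vertex path~$P$ by Lemma~\ref{lem:oct-known}(b).
Fix a $3$-colouring.
Each class has at least $k+3s-3\geq2s+2$ vertices.

At most $s-1$ vertices of a class~$V_i$ have no neighbour on~$P$, so some vertex of~$P$ has two neighbours in~$V_i$.
This holds for every~$i$, so at least two of the three graphs $G[V_i\cup V_j]$ have a vertex of degree at least~$2$.
Say these are $G[V_1\cup V_2]$ and $G[V_1\cup V_3]$.
By Lemma~\ref{lem:oct-known}(d), there is a set~$Z$ of at most $2s-2$ vertices such that every vertex of $(V_2\cup V_3)\setminus Z$ has at most $s-1$ non-neighbours in~$V_1$.
Two adjacent vertices of $(V_2\cup V_3)\setminus Z$ have at least $|V_1|-2(s-1)>k$ common neighbours, so one of the two lies in~$S$.
Hence $\vc(G[V_2\cup V_3])\leq k+2s-2$.
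Lemma~\ref{lem:vc-known}(c) now gives $\ioct(G)\leq\ivc(G[V_2\cup V_3])\leq k+3s-4$, a contradiction.
\end{proof}

We can now collect the bounds of this section and deduce our main result.

\begin{theorem}\label{thm:oct-bounds}
Every $H$-free $3$-colourable graph~$G$ satisfies
\begin{enumerate}[(1)]
\item $\ioct(G)=\oct(G)$ if $H=P_4$ or $H=2P_1+P_3$;
\item $\ioct(G)\leq\oct(G)+3s-4$ if $H=sP_1+P_3$ with $s\geq3$;
\item $\ioct(G)\leq\frac73\oct(G)$ if $H=K_{1,3}$;
\item $\ioct(G)\leq10\oct(G)$ if $H=K_{1,4}$;
\item $\ioct(G)\leq\max\{10\oct(G),\,4\oct(G)+12s+8\}$ if $H=K_{1,4}+sP_1$ with $s\geq1$;
\item $\ioct(G)\leq3\cdot10^5\oct(G)$ if $H=K_{1,4}^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement~(1) follows from Lemmas~\ref{lem:oct-known}(b) and~\ref{lem:identical}, and~(2) is Lemma~\ref{lem:additive}.
Lemma~\ref{lem:oct-star} gives~(3) and~(4), and~(5) follows from~(4) by Lemma~\ref{lem:oct-known}(c).
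For~(6), we may assume that~$G$ is connected and that $\oct(G)\geq1$.
If its maximum degree is at most~$16$, then Lemma~\ref{lem:small-degree} applies, and $64\cdot16^2\cdot17=278528$.
Otherwise $\ioct(G)\leq206\oct(G)$ by Lemma~\ref{lem:large-degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
Theorem~\ref{thm:oct-bounds} shows that the conditions in (i)--(iii) are sufficient.
Lemma~\ref{lem:oct-known}(a) completes the proof of~(i).

Suppose that the class is $\ioct$-additive.
By Lemma~\ref{lem:example}, the graphs~$tG^*$ are $K_{1,3}$-free and $3$-colourable, and $\ioct(tG^*)-\oct(tG^*)=t$.
So~$H$ is $K_{1,3}$-free.
By~(i), it is an induced subgraph of~$K_{1,4}^+$ or of some $K_{1,4}+sP_1$.
Hence $H\subseteq_i K_{1,2}^+=P_4$ or $H\subseteq_i s'P_1+P_3$ for some~$s'$.
This proves~(ii).

Finally, suppose that the class is $\ioct$-identical.
By~(ii), $H\notin\{K_{1,3},K_{1,3}^+\}$.
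By Lemma~\ref{lem:oct-known}(b), either $H=2P_1+P_3$ or~$H$ is a subgraph of~$P_4$ other than~$2P_2$.
Every such subgraph, apart from~$P_4$ itself, is an induced subgraph of $2P_1+P_3$.
This proves~(iii).
\end{proof}

\section{Conclusions}\label{sec:con}

For each of the three transversals and every graph~$H$, we now know whether the price of independence on $H$-free graphs is zero, additive, multiplicative or unbounded, and that no other behaviour occurs.
This answers Open Problems~1--3 of~\cite{DJPPZ24}.

The constant in Lemma~\ref{lem:vc-linear} is best possible.
We have not determined the best multiplicative constants for the other two transversals, and we expect the one in Theorem~\ref{thm:oct-bounds}(6) to be far from the truth.
For $K_{1,3}$-free graphs, our results place the supremum of $\ifvs/\fvs$ between $6/5$ and~$3$, and that of $\ioct/\oct$ between $6/5$ and $7/3$.

\begin{openproblem}
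For each $H\in\{K_{1,3},K_{1,3}^+,K_{1,4},K_{1,4}^+\}$, find the least~$c$ such that $\ioct(G)\leq c\oct(G)$ for all $H$-free $3$-colourable graphs~$G$.
\end{openproblem}

We obtained the equivalence of boundedness and linear boundedness by examining each possible~$H$.
It would be interesting to know whether it holds more generally.

\begin{openproblem}
Consider the $3$-colourable graphs that exclude a fixed finite set of graphs as induced subgraphs.
If this class is $\ioct$-bounded, must it be $\ioct$-multiplicative?
\end{openproblem}

\end{document}
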